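\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{conditionA}{Condition A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\SU}{\mathrm{SU}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
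\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Gauge fixing for string algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garcia-Fernandez, Rubio and Tipler which endows the tangent space to the moduli space of the Calabi system with a pseudo-K\"ahler structure. The proof consists of a Taylor expansion, an integration by parts, and the computation of a diagonal symbol. It applies at every level $\ell\neq0$. An example shows that the theorem is false at the remaining level $\ell=0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since Atiyah and Bott \cite{AB}, K\"ahler metrics on moduli spaces in gauge theory have been obtained by symplectic reduction. A tangent vector to the quotient is represented by the unique solution of the linearized equations which is orthogonal to the gauge orbit, and these representatives form a complex vector space. When the ambient metric is indefinite, the existence of such representatives becomes the main issue.

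This is the situation for the \emph{Calabi system}. Let $X$ be a compact complex manifold of dimension $n$ with a volume form $\mu$. Let $K$ be a compact Lie group with an invariant non-degenerate pairing $\la\,,\ra$, of any signature, on its Lie algebra. The system with level $\ell\in\RR$ reads
\begin{equation}\label{eq:Calabi}
\begin{aligned}
F\wedge\omega^{n-1}&=0, & F^{0,2}&=0,\\
d(e^{-\ell f_\omega}\omega^{n-1})&=0, &\qquad dd^c\omega+\la F\wedge F\ra&=0,
\end{aligned}
\end{equation}
where $\omega$ is a hermitian form, $\omega^n/n!=e^{2f_\omega}\mu$, and $F$ is the curvature of a $K$-connection. For $\ell=1$ it contains the Hull-Strominger system. Garcia-Fernandez, Rubio and Tipler \cite{GRT} realized \eqref{eq:Calabi} as a moment map condition on a complex space $\cW$ of horizontal lifts in a string algebroid. The two-form in their picture is $\Omega_\ell=-dd^c\log M_\ell$, where
\[
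M_\ell=\int_X\nu,\qquad \nu=e^{-\ell f_\omega}\frac{\omega^n}{n!},
\]
is the \emph{dilaton functional}. Their main theorem describes the structure induced on the moduli space $\cM_\ell$, under a non-degeneracy hypothesis called Condition A. The purpose of this paper is to give a direct proof of it.

\subsection*{Main results}

Fix a solution $W\in\cW$. As in \cite{GRT}, the tangent space $T_{[W]}\cM_\ell$ is the space of solutions $v=(\dot\omega,\dot b,\dot a)$ of the linearized equations, modulo infinitesimal symmetries. These notions, the gauge fixing equations and Condition A are recalled in Section \ref{sec:linear}. We write $\sigma=e^{-\ell f_\omega}\omega^{n-1}/(n-1)!$, and a subscript $0$ denotes the primitive part of a form.

\begin{theorem}[{\cite[Thms. 1.1 and 6.8]{GRT}}]\label{thm:intro}
Let $\ell\neq0$ and assume Condition A. Then every class in $T_{[W]}\cM_\ell$ has a unique gauge fixed representative. Through these representatives, the complex structure of $\cW$ and the form $\Omega_\ell$ induce a pseudo-K\"ahler structure on $T_{[W]}\cM_\ell$. Its metric, which may be degenerate, is
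\begin{equation}\label{eq:metric}
\begin{split}
g_\ell(v,v)={}&\frac{\ell-2}{M_\ell}\int_X\la\dot a\wedge J\dot a\ra\wedge\sigma+\frac{2-\ell}{2M_\ell}\int_X\big(|\dot\omega_0|^2+|\dot b^{1,1}_0|^2\big)\nu\\
&+\frac{2-\ell}{2M_\ell}\Big(\frac\ell2-\frac{n-1}{n}\Big)\int_X\big(|\Lambda_\omega\dot\omega|^2+|\Lambda_\omega\dot b|^2\big)\nu\\
&+\Big(\frac{2-\ell}{2M_\ell}\Big)^2\bigg(\Big(\int_X\Lambda_\omega\dot\omega\,\nu\Big)^2+\Big(\int_X\Lambda_\omega\dot b\,\nu\Big)^2\bigg).
\end{split}
\end{equation}
\end{theorem}

The statement in \cite{GRT} does not exclude $\ell=0$. It has to be excluded, as our second result shows.

\begin{proposition}\label{prop:intro}
At level $\ell=0$ there is a solution of \eqref{eq:Calabi} on a complex two-torus, with $K$ semisimple, which satisfies Condition A and for which some class in $T_{[W]}\cM_0$ has no gauge fixed representative.
\end{proposition}

Thus Theorem \ref{thm:intro} covers all the levels at which the original statement is true. We also find a necessary and sufficient form of its hypothesis (Theorem \ref{thm:metric}), and we do not need $K$ to be semisimple.

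The analytic core of the proof in \cite{GRT} is an index theorem for an operator on a Sobolev completion of $\Omega^0(\ad P)\oplus\Im d^*$. It is imported from \cite[Sec. 5]{GRST}, where the case $\ell=1$ is treated by means of an elliptic complex. We replace it by the following observation. If one adds $\|d^*\xi\|^2$ to the quadratic form on the gauge parameters $(u,\xi)$, the result is a self-adjoint operator on all the sections of a vector bundle, and its symbol is diagonal. Formula \eqref{eq:metric} is then read off from the expansion of a determinant in holomorphic coordinates. From \cite{GRT} we take only definitions. The analytic results used in the proof of Theorem \ref{thm:intro} are the Hodge decomposition and the Fredholm alternative.

The idea of working orthogonally to the orbit for the indefinite metric is that of \cite{GRT}, and ellipticity and symmetry also underlie the result of \cite{GRST}. The linear algebra is that of K\"ahler quotients \cite{HKLR}, and the non-degeneracy of the orbits is the usual extra hypothesis in indefinite signature \cite{Hitchin}. Adding a gauge fixing term is the classical way of passing from $d^*d$ to the Hodge Laplacian. At a K\"ahler Ricci-flat metric, with $\ell=1$, Wu \cite{Wu} has recently identified the one-form part of the operator of \cite{GRST} with the Laplacian on $\Im d^*$. For the moduli metric in the physics literature we refer to \cite{ASTW,CDM}.

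Section \ref{sec:dilaton} computes the metric on $\cW$, and Section \ref{sec:moduli} proves Theorem \ref{thm:intro}. Appendix \ref{sec:zero}, which is not used in that proof, contains the example of Proposition \ref{prop:intro}.

\section{The dilaton functional}\label{sec:dilaton}

\subsection{Horizontal lifts}

All sections are smooth, and real unless a complex type is indicated. We use $d^c=i(\dbar-\partial)$, and $Ja=ia^{0,1}-ia^{1,0}$ on one-forms.

The solution $W$ determines a hermitian form $\omega$ and a connection $\theta$, with curvature $F$, on a principal $K$-bundle $P$. It also identifies the string algebroid with $TX\oplus\ad P\oplus T^*X$, with quadratic form $V+r+\xi\mapsto\xi(V)+\la r,r\ra$. The space $\cW$ consists of the subbundles $W'$ which are graphs over $TX$ and for which the part $L_{W'}\subset W'\otimes\CC$ lying over $T^{0,1}X$ is isotropic. Splitting the $T^*X$-component of a graph into symmetric and skew parts, we see that these are the subbundles
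\[
W'=\{V-i_Va+\omega'(V,J\cdot)-i_Vb-\la i_Va,a\ra\;|\;V\in TX\},
\]
where $(\omega',b,a)$ runs over
\[
\cV=\Omega^{1,1}_\RR\oplus\Omega^2\oplus\Omega^1(\ad P).
\]
The $(1,1)$-form and the connection attached to $W'$ are $\omega'$ and $\theta+a$. The point $W$ is $(\omega,0,0)$, and $T_W\cW=\cV$.

The complex structure $\bJ$ of $\cW$ is defined by requiring $L_{W'}$ to vary holomorphically. For $V\in T^{0,1}X$ we have $\omega'(V,J\cdot)=i\,i_V\omega'$ and $\la i_Va,a^{1,0}\ra=\frac i2i_V\la a\wedge Ja\ra$. Hence $L_{W'}$ consists of the elements $V-i_V\beta-i_V\gamma-\la i_V\beta,\beta\ra$, where
\begin{equation}\label{eq:coords}
\beta=a^{0,1},\qquad\gamma=b^{1,1}+b^{0,2}-i\big(\omega'-\tfrac12\la a\wedge Ja\ra\big).
\end{equation}
So $(\gamma,\beta)$ are holomorphic coordinates on $\cW$. At the point $W$, multiplication of $(\dot\gamma,\dot\beta)=(\dot b^{1,1}+\dot b^{0,2}-i\dot\omega,\dot a^{0,1})$ by $i$ gives
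\begin{equation}\label{eq:J}
\bJ(\dot\omega,\dot b,\dot a)=(-\dot b^{1,1},\,\dot\omega+i\dot b^{0,2}-i\dot b^{2,0},\,J\dot a).
\end{equation}

\subsection{The ambient metric}

Set $c=1-\ell/2$ and $\Lambda=\Lambda_\omega$. On real $(1,1)$-forms, with the inner product for which $|\omega|^2=n$, define
\[
q(\alpha,\alpha')=(\alpha,\alpha')-c\,\Lambda\alpha\,\Lambda\alpha'.
\]
Note that $\nu=(\omega^n/n!\mu)^c\mu$. If $\alpha$ has eigenvalues $\lambda_j$ with respect to $\omega$, then replacing $\omega$ by $\omega+\alpha$ multiplies $\nu$ by
\begin{equation}\label{eq:Taylor}
\prod_j(1+\lambda_j)^c=1+c\,\Lambda\alpha-\tfrac c2\,q(\alpha,\alpha)+O(|\alpha|^3).
\end{equation}
Let $\dot\sigma$ denote the variation of $\sigma$ along $\dot\omega$. We have $\alpha\wedge\sigma=\Lambda\alpha\,\nu$, and the variations of $\Lambda\alpha$ and $\nu$ are $-(\alpha,\dot\omega)$ and $c\Lambda\dot\omega\,\nu$. Therefore
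\begin{equation}\label{eq:sigmadot}
\alpha\wedge\dot\sigma=-q(\alpha,\dot\omega)\,\nu.
\end{equation}

For $v,v'\in\cV$ define $m(v)=\int_X\dot\omega\wedge\sigma$ and
\[
G(v,v')=\int_X\big(q(\dot\omega,\dot\omega')+q(\dot b^{1,1},\dot b'^{1,1})\big)\nu-2\int_X\la\dot a\wedge J\dot a'\ra\wedge\sigma.
\]
Since $\zeta\wedge J\zeta'\wedge\sigma=(\zeta,\zeta')\nu$ for one-forms $\zeta,\zeta'$, the form $G$ is symmetric and $\bJ$-invariant.

\begin{lemma}\label{lem:metric}
The symmetric tensor $g_\ell=\Omega_\ell(\cdot,\bJ\cdot)$ at $W$ is
\begin{equation}\label{eq:gG}
g_\ell=\frac{c}{M_\ell}\,G+\frac{c^2}{M_\ell^2}\big(m\otimes m+m\bJ\otimes m\bJ\big).
\end{equation}
Equivalently, it is given by \eqref{eq:metric}.
\end{lemma}

\begin{proof}
Let $h(v)$ be the second derivative of $-\log M_\ell$ along the line through $W$ with velocity $v$ which is straight in the coordinates \eqref{eq:coords}. As these are holomorphic, $g_\ell(v,v)=h(v)+h(\bJ v)$. Along this line the hermitian form is $\omega+t\dot\omega+\frac{t^2}{2}\la\dot a\wedge J\dot a\ra$, so \eqref{eq:Taylor} gives
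\[
h(v)=\frac{c}{M_\ell}\Big(\int_Xq(\dot\omega,\dot\omega)\nu-\int_X\la\dot a\wedge J\dot a\ra\wedge\sigma\Big)+\frac{c^2}{M_\ell^2}\,m(v)^2.
\]
Adding $h(\bJ v)$ we get \eqref{eq:gG}. To obtain \eqref{eq:metric}, substitute
\[
q(\alpha,\alpha)=|\alpha_0|^2+\Big(\frac\ell2-\frac{n-1}n\Big)(\Lambda\alpha)^2.\qedhere
\]
\end{proof}

\section{Moduli metric}\label{sec:moduli}

\subsection{The linearized equations}\label{sec:linear}

We recall the definitions of \cite[Sec. 6.1]{GRT} in our notation. The linearized integrability conditions define the subspace $\cZ\subset\cV$ of solutions of
\begin{equation}\label{eq:Z}
\dbar\dot a^{0,1}=0,\qquad d^c\dot\omega+2\la\dot a\wedge F\ra=d\dot b.
\end{equation}
The linearization of the remaining equations $F\wedge\sigma=0$ and $d\sigma=0$ is
\[
\bE v=(\bE_0v,\bE_1v)=(d^\theta\dot a\wedge\sigma+F\wedge\dot\sigma,\;d\dot\sigma).
\]
The infinitesimal symmetries are given, for $y=(u,\xi)\in\Omega^0(\ad P)\oplus\Omega^1$, by
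\[
\bP y=(0,\;d\xi+2\la u,F\ra,\;d^\theta u).
\]
Put $\cS=\cZ\cap\Ker\bE$ and $\cB=\Im\bP$. The Bianchi identity and the equations $F^{0,2}=0$, $F\wedge\sigma=0$ show that $\cB\subset\cS$. The tangent space and the space of \emph{gauge fixed} solutions are
\[
T_{[W]}\cM_\ell=\cS/\cB,\qquad\cH=\{v\in\cS\;|\;\bE\bJ v=0\}.
\]
The operator $\widehat{\bP}^*$ of \cite{GRT} is $\bE\bJ$ followed by the Hodge star, up to the sign of one component. The hypothesis of that paper therefore reads as follows.

\begin{conditionA}
The operator $\bE\bJ\bP$ is injective on $\Omega^0(\ad P)\oplus\Im d^*$.
\end{conditionA}

From now on, $\perp$ refers to the form $G$.

\begin{lemma}\label{lem:perp}
The space $\cZ$ is $\bJ$-invariant, $\Ker\bE=(\bJ\cB)^\perp$, and $\Ker\bE\bJ=\cB^\perp$.
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:Z} is real, so it is equivalent to its part of type $(1,2)+(0,3)$. This part is $\dbar\dot\gamma^{1,1}+d\dot\gamma^{0,2}=2\la\dot\beta\wedge F\ra$. Thus $\cZ$ is cut out by complex linear equations in $(\dot\gamma,\dot\beta)$.

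By \eqref{eq:J}, \eqref{eq:sigmadot}, and integration by parts using $d\sigma=0$,
\begin{align*}
G(v,\bJ\bP y)&=\int_X(d\xi+2\la u,F\ra)\wedge\dot\sigma+2\int_X\la\dot a\wedge d^\theta u\ra\wedge\sigma\\
&=\int_X\xi\wedge\bE_1v+2\int_X\la u,\bE_0v\ra.
\end{align*}
This gives $\Ker\bE=(\bJ\cB)^\perp$. The last claim follows from the $\bJ$-invariance of $G$.
\end{proof}

By the Hodge decomposition, every element of $\cB$ is of the form $\bP(u,\xi)$ with $\xi\in\Im d^*$. Hence Condition A and Lemma \ref{lem:perp} imply
\begin{equation}\label{eq:nondeg}
\cB\cap\cB^\perp=0.
\end{equation}

\subsection{Gauge fixing}

We use the Fredholm alternative in the following form \cite[Ch. IV, Thm. 4.12]{Wells}. If $D$ is a formally self-adjoint differential operator on a compact manifold, with invertible principal symbol, then on smooth sections $\Im D$ is the $L^2$-orthogonal complement of $\Ker D$.

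\begin{proposition}\label{prop:gauge}
If $\ell\neq0$ and \eqref{eq:nondeg} holds, then $\cV=\cB\oplus\cB^\perp$.
\end{proposition}

\begin{proof}
Choose a positive-definite metric on $\ad P$. Let $(\,,)_{L^2}$ be the resulting inner product for the volume form $\nu$, and let $\delta$ be the formal adjoint of $d\colon\Omega^0\to\Omega^1$. Define a formally self-adjoint operator $D$ of order two on $\Omega^0(\ad P)\oplus\Omega^1$ and, for $v\in\cV$, a section $r_v$, by
\begin{equation}\label{eq:D}
\begin{split}
(Dy,y')_{L^2}&=G(\bP y,\bP y')+(\delta\xi,\delta\xi')_{L^2},\\
(r_v,y')_{L^2}&=G(v,\bP y').
\end{split}
\end{equation}

Let $\zeta$ be a unit covector, and write $\xi=s\zeta+tJ\zeta+\eta$ with $\eta$ orthogonal to $\zeta$ and $J\zeta$. The form
\[
\alpha=(\zeta\wedge\xi)^{1,1}=t\,\zeta\wedge J\zeta+\tfrac12(\zeta\wedge\eta+J\zeta\wedge J\eta)
\]
has $\Lambda\alpha=t$ and $|\alpha|^2=t^2+\frac12|\eta|^2$. The principal symbol of $D$ at $\zeta$ is therefore the symmetric endomorphism with quadratic form
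\begin{equation}\label{eq:symbol}
q(\alpha,\alpha)-2\la u,u\ra+(\zeta,\xi)^2=s^2+\tfrac\ell2\,t^2+\tfrac12|\eta|^2-2\la u,u\ra.
\end{equation}
This is non-degenerate since $\ell\neq0$, so the Fredholm alternative applies to $D$.

Next, we claim that
\begin{equation}\label{eq:claim}
Dy=r_v\quad\Longrightarrow\quad v-\bP y\in\cB^\perp.
\end{equation}
Indeed, take $y'=(0,d\delta\xi)$ in \eqref{eq:D}. Since $\bP y'=0$, we get $\|d\delta\xi\|^2_{L^2}=0$, and then $\|\delta\xi\|_{L^2}^2=(d\delta\xi,\xi)_{L^2}=0$. So $G(\bP y,\bP y')=G(v,\bP y')$ for all $y'$.

Taking $v=0$ in \eqref{eq:claim}, we see that $\bP(\Ker D)\subset\cB\cap\cB^\perp=0$. Hence, for any $v$, the section $r_v$ is $L^2$-orthogonal to $\Ker D$, and the equation $Dy=r_v$ has a solution. By \eqref{eq:claim}, $v\in\cB+\cB^\perp$.
\end{proof}

\subsection{The moduli space metric}

Since Condition A implies \eqref{eq:nondeg}, the next result contains Theorem \ref{thm:intro}.

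\begin{theorem}\label{thm:metric}
Let $\ell\neq0$. The natural map $\cH\to T_{[W]}\cM_\ell$ is an isomorphism if and only if \eqref{eq:nondeg} holds. In that case $T_{[W]}\cM_\ell$ inherits the complex structure \eqref{eq:J} and the metric \eqref{eq:metric}, and $g_\ell(\bJ\cdot,\cdot)$ is the two-form induced by $\Omega_\ell$ on $\cS/\cB$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:perp},
\[
\cH=\cS\cap\cB^\perp=\cZ\cap(\cB+\bJ\cB)^\perp.
\]
As $\cB\subset\cS$, the kernel of $\cH\to\cS/\cB$ is $\cB\cap\cB^\perp$. If it vanishes, Proposition \ref{prop:gauge} gives $\cS=\cB\oplus\cH$. This proves the first assertion.

The second expression for $\cH$ shows that it is $\bJ$-invariant. So $\bJ$, $g_\ell$ and $\Omega_\ell=g_\ell(\bJ\cdot,\cdot)$ restrict to $\cH$, and $g_\ell$ is given by \eqref{eq:metric} by Lemma \ref{lem:metric}.

It remains to see that $\Omega_\ell$ descends to $\cS/\cB$. Let $w=\bP y$ and $v\in\cS$. We have $m(w)=0$, and $m(\bJ w)=-\int_X(d\xi+2\la u,F\ra)\wedge\sigma=0$ by \eqref{eq:Calabi}. Hence $\Omega_\ell(w,v)=\frac c{M_\ell}G(\bJ w,v)$, which vanishes by Lemma \ref{lem:perp}.
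\end{proof}

\begin{remark}
The condition $\ell\neq0$ entered only through \eqref{eq:symbol}. For $\ell=0$, under Condition A, the space $\cH$ is still pseudo-K\"ahler and still embeds in $T_{[W]}\cM_0$. However, ellipticity is lost in the direction $\xi=J\zeta$, and the embedding need not be onto.
\end{remark}

\appendix

\section{The level zero}\label{sec:zero}

We prove Proposition \ref{prop:intro}. On a flat torus, gauge fixing will reduce to a division of Fourier coefficients, and we arrange for the divisors to be non-zero but extremely small. This use of Liouville-type parameters goes back to Greenfield and Wallach \cite{GW}.

Let $X=\RR^4/\ZZ^4$ with its Euclidean metric, and put $z=x_1+ix_2$, $w=x_3+ix_4$. We orient $X$ so that $\Re(dz\wedge dw)$ is anti-self-dual (ASD). Frequencies are written $k=(p,r)\in\ZZ[i]^2$. On $\mathfrak{su}(2)$ we use the invariant inner product $\la\,,\ra_0$ for which $\tau=2\pi\operatorname{diag}(i,-i)$ has length one.

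\subsection{A generic instanton}

Call an $\SU(2)$-connection irreducible if its adjoint bundle has no non-zero parallel section. We need two standard facts. First, $X$ carries irreducible ASD $\SU(2)$-connections \cite{Taubes}. Second, if $A_0$ is such a connection and $d^+_{A_0}$ is surjective, gluing in a small instanton gives a continuous path $A_s$, $s\in(0,1]$, of irreducible ASD connections with the following property: as $s\to0$, the measures $|F_{A_s}|^2\vol$ converge to $|F_{A_0}|^2\vol$ plus a positive multiple of the Dirac mass at the origin \cite[Secs. 7.2 and 8.2]{DK}.

\begin{lemma}\label{lem:instanton}
There is an irreducible ASD $\SU(2)$-connection $A$ on $X$ such that only finitely many Fourier coefficients of $|F_A|^2$ vanish.
\end{lemma}

\begin{proof}
Let $A$ be irreducible and ASD. The bundle of self-dual forms has a parallel frame, so $d_A^+$ is surjective by the Weitzenb\"ock formula. The moduli space of such connections is thus a manifold, whose charts are the zero sets of the quadratic submersions $a\mapsto(d_A^*a,\,d_A^+a+(a\wedge a)^+)$. Each Fourier coefficient of $|F_{A+a}|^2$ is polynomial in $a$, hence real-analytic in these charts. On a connected component it therefore vanishes either identically or on a nowhere dense set.

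Take the component containing a path $A_s$ as above. The Fourier coefficients of the limiting measure tend to a non-zero constant as $k\to\infty$, so only finitely many coefficients vanish identically on this component. Baire's theorem concludes the proof.
\end{proof}

Fix such an $A$, let $A'$ be its translate by $(\frac12,0,0,0)$, and define $\rho$ by
\[
\rho\,\vol=\la F_A\wedge F_A\ra_0-\la F_{A'}\wedge F_{A'}\ra_0.
\]
Then $\hat\rho(k)=0$ if $\Re p$ is even, and $\hat\rho(k)\neq0$ for all but finitely many $k$ with $\Re p$ odd.

\subsection{The solution}

For $\lambda\in S^1$ and $t\in\RR$, consider the self-dual form
\[
\omega=\Re(\lambda\,d\bar z\wedge dw)+\tfrac{it}2(dz\wedge d\bar z-dw\wedge d\bar w).
\]
It is $h=\sqrt{1+t^2}$ times the K\"ahler form of a constant orthogonal complex structure $J$, with which we endow $X$. The ASD forms are the primitive $(1,1)$-forms for $J$.

Let $\kappa_1=1$, $\kappa_2=1+i$ and $\kappa_\pm=\sqrt2\kappa_1\pm\kappa_2$. For $j\in\{1,2,+,-\}$ set $\alpha_j=\Re(\kappa_j\,dz\wedge dw)$ and
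\[
N_j(k)=(i_k\alpha_j,i_k\omega)=\Re(\kappa_j\bar\lambda p^2+\kappa_j\lambda r^2)+2t\Im(\kappa_jpr).
\]
Regarding $k$ as a one-form, we have $Jk=h^{-1}i_k\omega$, so that
\begin{equation}\label{eq:kJk}
k\wedge Jk\wedge\omega=h|k|^2\vol,\qquad k\wedge Jk\wedge\alpha_j=-h^{-1}N_j(k)\vol.
\end{equation}
Put $N=2N_1^2-N_2^2=N_+N_-$.

\begin{lemma}\label{lem:parameters}
One can choose $\lambda$ and $t$ so that
\begin{enumerate}[i)]
\item $N(k)\neq0$ for all $k\neq0$,
\item $|N(k)|\geq|k|^{-14}$ whenever $pr\neq0$,
\item $|N_+(p,0)|<|\hat\rho(p,0)|$ for infinitely many $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $pr=0$ the numbers $N_\pm(k)$ do not depend on $t$. If $\hat\rho(p,0)\neq0$, the inequality in iii) defines an open set of $\lambda$ which contains $i\kappa_+p^2/|\kappa_+p^2|$. These points are dense in $S^1$, even after discarding finitely many $p$. Thus iii) holds for a residual set of $\lambda$. Removing countably many values, we obtain a $\lambda$ which also satisfies i) for $pr=0$.

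If $pr=m_1+im_2\neq0$, then
\[
\Im(\kappa_+pr)\Im(\kappa_-pr)=2m_2^2-(m_1+m_2)^2
\]
is a non-zero integer. Each factor is at most $C|k|^2$ in modulus, hence at least $C^{-1}|k|^{-2}$. So $|N_\pm(k)|<|k|^{-7}$ only for $t$ in an interval of length at most $C|k|^{-5}$. These lengths have a finite sum over $k\in\ZZ^4\setminus\{0\}$, and we choose $t\in\RR$ outside all the intervals.
\end{proof}

The forms $\alpha_1,\alpha_2$ are integral, so there are diagonal $\SU(2)$-connections $\theta_1,\theta_2$ with curvatures $\alpha_1\tau$ and $\alpha_2\tau$. We take
\[
K=\SU(2)^6,\qquad\theta=(\theta_1,\theta_2,A,A,A',A'),
\]
and the pairing given by $\la\,,\ra_0$ with weights $(2,-1,1,-1,1,-1)$. The curvature $F$ is ASD, and $\la F\wedge F\ra=2\alpha_1^2-\alpha_2^2=0$. Since $d\omega=0$, the pair $(\omega,\theta)$ solves \eqref{eq:Calabi} with $\ell=0$, for any $\mu$. It defines a solution $W$ on the string algebroid given by $\theta$ and the three-form $d^c\omega=0$.

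\subsection{Failure of gauge fixing}

For $V\in\RR^4$ let
\[
a_V=(0,0,i_VF_A,0,0,i_VF_{A'}).
\]
By the Bianchi identity, the non-zero components of $d^\theta a_V$ are $\nabla_VF_A$ and $\nabla_VF_{A'}$, which are ASD. Moreover $Ja_V=a_{JV}$ and $2\la a_V\wedge F\ra=\rho\,i_V\vol$. We look for elements $v\in\cS$ with $[\dot a^{0,1}]=[a_V^{0,1}]$ in $H^1(X,\ad P\otimes\CC)$, that is, with
\[
\dot a=a_V+Jd^\theta u+d^\theta u'
\]
for some $u,u'\in\Omega^0(\ad P)$. Here $\sigma=\omega$ and $\dot\sigma=\dot\omega$, so the equations for $\cS$ become
\begin{align}
d\dot\omega&=0,\label{eq:one}\\
d^\theta Jd^\theta u\wedge\omega+F\wedge\dot\omega&=0,\label{eq:two}\\
\rho\,i_V\vol+2d^c\la u,F\ra+2d\la u',F\ra&=d\dot b.\label{eq:three}
\end{align}

Equation \eqref{eq:one} says that $\dot\omega=\varpi+dd^c\phi$, for a constant $(1,1)$-form $\varpi$ and a function $\phi$.

The operator acting on $u$ in \eqref{eq:two} is a multiple of $(d^\theta)^*d^\theta$. Its kernel consists of the constant multiples of $\tau$ in the first two factors. Hence \eqref{eq:two} is solvable exactly when $\alpha_1\wedge\varpi=\alpha_2\wedge\varpi=0$. Any solution has $u_3=u_4$, $u_5=u_6$, and $u_j=\phi_j\tau$ for $j=1,2$, where $dd^c\phi_j\wedge\omega+\alpha_j\wedge\dot\omega=0$. Using \eqref{eq:kJk} we get
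\[
\la u,F\ra=2\phi_1\alpha_1-\phi_2\alpha_2,\qquad\hat\phi_j(k)=\frac{N_j(k)}{h^2|k|^2}\,\hat\phi(k)\quad(k\neq0).
\]

The left-hand side of \eqref{eq:three} has mean zero. So $\dot b$ exists exactly when this three-form is closed, which by \eqref{eq:kJk} means
\begin{equation}\label{eq:division}
8\pi^2N(k)\,\hat\phi(k)=-2\pi i\,h^3|k|^2(k\cdot V)\,\hat\rho(k)\qquad\text{for all }k\neq0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:intro}]
We first check Condition A. Suppose that $v=\bJ\bP(u,\xi)$ satisfies $\bE v=0$. By Lemma \ref{lem:perp}, $v$ lies in $\cS$, and it has the above form with $V=0$ and $u'=0$. By \eqref{eq:division} and i), the functions $\phi,\phi_1,\phi_2$ are constant. Taking means in
\[
\varpi=\dot\omega=-(d\xi)^{1,1}-4\phi_1\alpha_1+2\phi_2\alpha_2,
\]
we find $\varpi=-4\phi_1\alpha_1+2\phi_2\alpha_2$ and $(d\xi)^{1,1}=0$. Since $\varpi$ is ASD and $\alpha_j\wedge\varpi=0$, it vanishes. Thus $\phi_1=\phi_2=0$, and \eqref{eq:two} gives $u=0$. Finally, $d\xi$ is exact and self-dual, hence zero. So $\xi=0$ if $\xi\in\Im d^*$.

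Let $I$ be the image of the map
\[
T_{[W]}\cM_0\to H^1(X,\ad P\otimes\CC),\qquad[v]\mapsto[\dot a^{0,1}],
\]
and let $R=\{V\in\RR^4\;|\;[a_V^{0,1}]\in I\}$. We have shown that $V\in R$ if and only if \eqref{eq:division} has a smooth real solution $\phi$.

If $V$ lies in the $w$-plane, the right-hand side of \eqref{eq:division} vanishes when $pr=0$. By ii), the resulting coefficients $\hat\phi(k)$ decay rapidly, and they define a real function because $N$ is real and even. Hence $V\in R$.

If $V=\partial/\partial x_1$, then iii) and the bound $|N_-(p,0)|\leq|\kappa_-||p|^2$ force
\[
|\hat\phi(p,0)|\geq\frac{h^3}{4\pi|\kappa_-|}
\]
for infinitely many $p$. Hence $V\notin R$.

The $w$-plane is not $J$-invariant, so it spans $(\RR^4,J)$ over $\CC$. Therefore $R$ is not $J$-invariant, and $I$ is not a complex subspace. On the other hand, the image of $\cH$ in $H^1(X,\ad P\otimes\CC)$ is a complex subspace, by \eqref{eq:J}. We conclude that $\cH\to T_{[W]}\cM_0$ is not surjective.
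\end{proof}

\begin{remark}
The proof shows that no other choice of gauge can repair the statement. In this example, no complex structure on $T_{[W]}\cM_0$ makes the natural map to $H^1(X,\ad P\otimes\CC)$ complex linear.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ASTW} A. Ashmore, C. Strickland-Constable, D. Tennyson and D. Waldram, \emph{Heterotic backgrounds via generalised geometry: moment maps and moduli}, J. High Energy Phys. (2020), no. 11, 071.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang-Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A \textbf{308} (1983) 523--615.

\bibitem{CDM} P. Candelas, X. de la Ossa and J. McOrist, \emph{A metric for heterotic moduli}, Comm. Math. Phys. \textbf{356} (2017) 567--612.

\bibitem{DK} S. K. Donaldson and P. B. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.

\bibitem{GRST} M. Garcia-Fernandez, R. Rubio, C. Shahbazi and C. Tipler, \emph{Canonical metrics on holomorphic Courant algebroids}, Proc. Lond. Math. Soc. \textbf{125} (2022) 700--758.

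\bibitem{GRT} M. Garcia-Fernandez, R. Rubio and C. Tipler, \emph{Gauge theory for string algebroids}, J. Differential Geom. \textbf{128} (2024), arXiv:2004.11399.

\bibitem{GW} S. J. Greenfield and N. R. Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. \textbf{31} (1972) 112--114.

\bibitem{Hitchin} N. J. Hitchin, \emph{Hypersymplectic quotients}, Acta Acad. Sci. Tauriensis \textbf{124}, suppl. (1990) 169--180.

\bibitem{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987) 535--589.

\bibitem{Taubes} C. H. Taubes, \emph{Self-dual connections on 4-manifolds with indefinite intersection matrix}, J. Differential Geom. \textbf{19} (1984) 517--560.

\bibitem{Wells} R. O. Wells, \emph{Differential Analysis on Complex Manifolds}, 3rd ed., Graduate Texts in Mathematics 65, Springer, 2008.

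\bibitem{Wu} P.-L. Wu, \emph{The Aeppli parameter for the heterotic moduli}, arXiv:2607.15804.

\end{thebibliography}

\end{document}
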